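\documentclass[11pt,leqno]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\id}{\operatorname{\mathsf{id}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Diffop}{\operatorname{DiffOp}}
\newcommand{\Diffopver}{\operatorname{DiffOp}_{\mathrm{ver}}}
\newcommand{\bullett}{\mathbin{\tilde{\bullet}}}
\newcommand{\acts}{\mathbin{\triangleright}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\rr}{\mathsf{r}}

\title{An Elementary Construction of Deformation Quantizations\\
  of Surjective Submersions and Principal Fibre Bundles}
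\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Bordemann, Neumaier, Waldmann and Wei{\ss} proved that the functions on
  the total space of a surjective submersion can be deformed into a right
  module over any star product on the base, uniquely up to equivalence,
  and that on a principal bundle this can be done invariantly. We give a
  short proof of both theorems. In a product chart the relevant Hochschild
  complex is contracted by moving a function on the base from one argument
  of a cochain to the next, and a partition of unity makes this homotopy
  global. No resolution, covariant derivative or symbol calculus is
  needed. The deformation is given by an explicit recursion and preserves
  the fibration automatically. The same recursion yields the commutant.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:Intro}

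Gauge theory on a noncommutative space-time and the reduction of star
products lead to the same question. A manifold $M$ has been quantized, a
second manifold $P$ is fibred over it, and one asks which structure on
$C^\infty(P)$ can be quantized along with $M$. Bordemann, Neumaier,
Waldmann and Wei{\ss} \cite{BNWW} showed that the algebra structure and
the bimodule structure are obstructed in general, whereas the right module
structure never is. The purpose of this note is to prove the latter result
by elementary means.

Functions are smooth and complex-valued, and multilinear maps are extended
to formal power series in $\lambda$ in the usual way. A star product
\cite{BFFLS} on $M$ is an associative product
\begin{equation}
  a \star b = ab + \sum_{r=1}^\infty \lambda^r C_r(a,b)
\end{equation}
on $C^\infty(M)[[\lambda]]$ with unit $1$ and bidifferential operators
$C_r$. We fix one, together with a surjective submersion
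$\pp\colon P \longrightarrow M$. For $f \in C^\infty(P)$ and
$a \in C^\infty(M)$ we abbreviate $f \cdot \pp^*a$ to $fa$. The following
notions are those of \cite{BNWW}.

\begin{definition}[Surjective submersions]
  A \emph{deformation quantization} of $\pp$ is a series
  $f \bullet a = \sum_{r \ge 0} \lambda^r \rho_r(f,a)$ of bidifferential
  operators with $\rho_0(f,a) = fa$ and
  \begin{equation}
    \label{eq:module}
    (f \bullet a) \bullet b = f \bullet (a \star b).
  \end{equation}
  It \emph{preserves the fibration} if
  $(\pp^*a) \bullet b = \pp^*(a \star b)$. An \emph{equivalence} from
  $\bullet$ to $\bullett$ is a series
  $T = \sum_{r \ge 0} \lambda^r T_r$ of differential operators on $P$
  with $T_0 = \id$ and
  \begin{equation}
    \label{eq:intertwine}
    T(f \bullet a) = T(f) \bullett a.
  \end{equation}
\end{definition}

The unit axiom $f \bullet 1 = f$ follows, since $f \mapsto f \bullet 1$ is
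both idempotent and invertible.

\begin{definition}[Principal fibre bundles]
  If $\pp$ is a principal bundle with structure Lie group $G$ and right
  action $\rr$, one asks in addition that
  $\rr_g^*(f \bullet a) = (\rr_g^*f) \bullet a$ for all $g \in G$, and
  that equivalences commute with all $\rr_g^*$.
\end{definition}

We shall prove the two main theorems of \cite{BNWW}, numbered 1.5 and 1.6
there, with no additional hypotheses.

\begin{theorem}
  \label{thm:submersion}
  For any star product on $M$, a surjective submersion
  $\pp\colon P \longrightarrow M$ has a deformation quantization
  preserving the fibration. Any two deformation quantizations of $\pp$ are
  equivalent.
\end{theorem}

\begin{theorem}
  \label{thm:principal}
  For any star product on $M$, a principal $G$-bundle
  $\pp\colon P \longrightarrow M$ has a $G$-invariant deformation
  quantization preserving the fibration. Any two $G$-invariant deformation
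  quantizations are related by a $G$-invariant equivalence.
\end{theorem}

By a standard induction going back to Gerstenhaber \cite{Ger}, see
\cite{DF} for modules, existence and uniqueness follow once the
differential Hochschild cohomology of $C^\infty(M)$ with values in
$\Diffop(P)$ is known to vanish in degrees two and one. The earlier proofs
spend their effort on this vanishing.

In \cite{BNWW} it is obtained on convex charts by comparing the
topological bar and Koszul resolutions, following \cite{Con, BGHHW}. The
Koszul complex is then contracted by means of a symbol calculus, and orders
of differentiation are tracked through all comparison maps so that the
local primitives can be glued. A further argument, using a connection and
an adapted covariant derivative, makes the deformation preserve the
fibration. Wei{\ss} \cite{Wei} extends this method to vector bundles over
$P$, and Hurle \cite{Hur} treats more general maps, again with the Koszul
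complex.

More recently, Dippell, Esposito, Schnitzer and Waldmann \cite{DESW}
constructed global homotopies for these and many other Hochschild
complexes. They combine a global symbol calculus with a coalgebraic van Est
double complex and the homological perturbation lemma.

All these methods are strong enough to prove the
Hochschild--Kostant--Rosenberg theorem, and the problem at hand requires
much less. On a product $U \times F$ the module $C^\infty(U \times F)$
behaves like the \emph{free} $C^\infty(U)$-module generated by
$C^\infty(F)$. For a free module the Hochschild complex is contracted by
\begin{equation}
  \label{eq:idea}
  (h\phi)(wa, a_1, \ldots, a_{k-1}) = \phi(w, a, a_1, \ldots, a_{k-1}),
  \qquad w \in C^\infty(F), \; a, a_i \in C^\infty(U).
\end{equation}
Our one observation is that \eqref{eq:idea} defines a multidifferential
operator of no larger order than $\phi$. Since the formula is natural, it
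also takes care of the group action and of the fibration.

Formula \eqref{eq:idea} itself is classical: it is the extra degeneracy of
the bar construction, see \cite[Chap.~IX]{CE}. To our knowledge it has not
been applied to this problem. Projectivity is used in a related way by
Bursztyn and Waldmann \cite{BW} to deform vector bundles, and by Ogneva
\cite{Ogn}, who shows that the functions on a chart form a projective
Fr\'echet module over $C^\infty(M)$. The recursions in
Section~\ref{sec:Algebra} and the gluing by functions on $P$ are as in
\cite{BNWW}, and we include their proofs. The only facts we take for
granted are the local normal form of a submersion and the existence of
partitions of unity.

The note is arranged as follows. Section~\ref{sec:Algebra} sets up the
cochains and the two induction steps. Section~\ref{sec:Product} constructs
the homotopy on a product. Theorems~\ref{thm:submersion} and
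\ref{thm:principal} are proved in Sections~\ref{sec:Submersions} and
\ref{sec:Principal}. Section~\ref{sec:Commutant}, which is not needed for
them, reads off the commutant.

\section{Algebraic Preliminaries}
\label{sec:Algebra}

Coordinates $(x,y)$ on $P$ are called \emph{adapted} if $x$ is the
pull-back of a chart of $M$. For $k \ge 0$, a \emph{$k$-cochain of order at
most $N$} is a multilinear map
$\phi\colon C^\infty(P) \times C^\infty(M)^k \longrightarrow C^\infty(P)$
which in adapted coordinates reads
\begin{equation}
  \phi(f, a_1, \ldots, a_k)
  = \sum_{|I| + |J| + |K_1| + \cdots + |K_k| \le N}
  c_{I J K_1 \ldots K_k} \,
  (\partial_x^I \partial_y^J f) \,
  (\partial_x^{K_1} a_1) \cdots (\partial_x^{K_k} a_k)
\end{equation}
with smooth coefficients depending on $(x,y)$. By the chain rule it
suffices to check this in one adapted atlas. Let $\HC^k$ be the space of
$k$-cochains of finite order. Then $\HC^0 = \Diffop(P)$, and $\HC^1$
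consists of the bidifferential operators allowed as $\rho_r$. Cochains can
be restricted to open subsets $W \subseteq P$, with base $\pp(W)$. By the
Leibniz rule, inserting a cochain into the first argument of a cochain, or
some $C_r$ into one of the other arguments, gives a cochain again.

The Hochschild differential $\delta\colon \HC^k \longrightarrow \HC^{k+1}$
is
\begin{equation}
  \label{eq:delta}
  \begin{split}
    (\delta\phi)(f, a_1, \ldots, a_{k+1})
    &= \phi(f a_1, a_2, \ldots, a_{k+1})
    + \sum_{i=1}^k (-1)^i \phi(f, a_1, \ldots, a_i a_{i+1}, \ldots, a_{k+1}) \\
    &\quad + (-1)^{k+1} \phi(f, a_1, \ldots, a_k) \, a_{k+1}.
  \end{split}
\end{equation}
If $\phi$ is read as the map
$(a_1, \ldots, a_k) \mapsto \phi(\,\cdot\,, a_1, \ldots, a_k)$, this is the
differential Hochschild complex of $C^\infty(M)$ with values in
$\Diffop(P)$. The $0$-cocycles are the operators with $D(fa) = D(f)a$, that
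is, the vertical differential operators $\Diffopver(P)$.

\begin{lemma}
  \label{lem:existence}
  Let $r \ge 1$. Suppose that $\bullet = \sum_{s<r} \lambda^s \rho_s$,
  with $\rho_s \in \HC^1$ and $\rho_0(f,a) = fa$, satisfies
  \eqref{eq:module} modulo $\lambda^r$. Then the $2$-cochain
  \begin{equation}
    \label{eq:R}
    R_r(f,a,b)
    = \sum_{s=0}^{r-1} \rho_s\bigl(f, C_{r-s}(a,b)\bigr)
    - \sum_{s=1}^{r-1} \rho_s\bigl(\rho_{r-s}(f,a), b\bigr)
  \end{equation}
  is closed. If $\delta\rho_r = R_r$, then $\bullet + \lambda^r\rho_r$
  satisfies \eqref{eq:module} modulo $\lambda^{r+1}$.
\end{lemma}

\begin{proof}
  Put $\Omega(f,a,b) = (f \bullet a) \bullet b - f \bullet (a \star b)$,
  so that $\Omega \equiv -\lambda^r R_r$ modulo $\lambda^{r+1}$. Since
  $\star$ is associative, the eight terms of
  \[
    \Omega(f \bullet a, b, c) - \Omega(f, a \star b, c)
    + \Omega(f, a, b \star c) - \Omega(f,a,b) \bullet c
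  \]
  cancel in pairs. The coefficient of $\lambda^r$ gives $\delta R_r = 0$.
  Adding $\lambda^r \rho_r$ to $\bullet$ adds $\lambda^r \delta\rho_r$ to
  $\Omega$ modulo $\lambda^{r+1}$.
\end{proof}

\begin{lemma}
  \label{lem:equivalence}
  Let $\bullet$ and $\bullett$ be deformation quantizations with
  coefficients $\rho_s$ and $\tilde\rho_s$, and let $r \ge 1$. Suppose that
  $T = \sum_{s<r} \lambda^s T_s$, with $T_s \in \HC^0$, satisfies
  \eqref{eq:intertwine} modulo $\lambda^r$. Then the $1$-cochain
  \begin{equation}
    \label{eq:E}
    E_r(f,a)
    = \sum_{s=0}^{r-1}
    \Bigl( \tilde\rho_{r-s}(T_s f, a) - T_s\bigl(\rho_{r-s}(f,a)\bigr) \Bigr)
  \end{equation}
  is closed. If $\delta T_r = E_r$, then $T + \lambda^r T_r$ satisfies
  \eqref{eq:intertwine} modulo $\lambda^{r+1}$.
\end{lemma}

\begin{proof}
  Put $\Delta(f,a) = T(f \bullet a) - T(f) \bullett a$, so that
  $\Delta \equiv -\lambda^r E_r$ modulo $\lambda^{r+1}$. Since $\bullet$
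  and $\bullett$ satisfy \eqref{eq:module}, we have
  \[
    \Delta(f \bullet a, b) - \Delta(f, a \star b) + \Delta(f,a) \bullett b = 0.
  \]
  The coefficient of $\lambda^r$ gives $\delta E_r = 0$. Adding
  $\lambda^r T_r$ to $T$ adds $\lambda^r \delta T_r$ to $\Delta$ modulo
  $\lambda^{r+1}$.
\end{proof}

\section{The Hochschild complex of a product $U \times F$}
\label{sec:Product}

In this section $P = U \times F$ and $M = U$, where
$U \subseteq \mathbb{R}^n$ is open and $F$ is any manifold. We regard
$w \in C^\infty(F)$ as a function on $P$.

\begin{proposition}[The local homotopy]
  \label{prop:local}
  Let $k \ge 1$ and let $\phi \in \HC^k$ have order at most $N$. There is
  exactly one $h\phi \in \HC^{k-1}$ with
  \begin{equation}
    \label{eq:h}
    (h\phi)(wa, a_1, \ldots, a_{k-1}) = \phi(w, a, a_1, \ldots, a_{k-1})
  \end{equation}
  for all $w \in C^\infty(F)$ and $a, a_i \in C^\infty(U)$. It has order at
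  most $N$, and $\delta h\phi + h\delta\phi = \phi$.
\end{proposition}

\begin{proof}
  The value of a cochain at a point depends only on a finite jet of its
  first argument $f$. By Taylor's formula, every such jet is the jet of a
  finite sum of products $wa$. Hence \emph{a cochain is determined by its
  values for $f = wa$}. In particular $h\phi$ is unique.

  For existence, choose local coordinates $y$ on $F$ and write
  \[
    \phi(f, a, a_1, \ldots, a_{k-1})
    = \sum_{I,J,K} (\partial_x^I \partial_y^J f) \, (\partial_x^K a) \,
    \phi_{IJK}(a_1, \ldots, a_{k-1}).
  \]
  Keep the terms with $I = 0$ and let the derivatives of $a$ act on $f$
  instead:
  \begin{equation}
    \label{eq:hexplicit}
    (h\phi)(f, a_1, \ldots, a_{k-1})
    = \sum_{J,K} (\partial_x^K \partial_y^J f) \,
    \phi_{0JK}(a_1, \ldots, a_{k-1}).
  \end{equation}
  This has order at most $N$. It satisfies \eqref{eq:h} because
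  $\partial_x^K \partial_y^J (wa) = (\partial_y^J w)(\partial_x^K a)$ and
  $\partial_x^I \partial_y^J w = 0$ for $I \ne 0$. By uniqueness, the
  expressions \eqref{eq:hexplicit} for different charts of $F$ agree on
  overlaps, so they define a cochain on $U \times F$.

  Finally, \eqref{eq:delta} and \eqref{eq:h} give
  \begin{align*}
    (h\delta\phi)(wa, a_1, \ldots, a_k)
    &= (\delta\phi)(w, a, a_1, \ldots, a_k) \\
    &= \phi(wa, a_1, \ldots, a_k) - \Bigl[ \phi(w, a a_1, a_2, \ldots, a_k) \\
    &\qquad
    + \sum_{i=1}^{k-1} (-1)^i \phi(w, a, a_1, \ldots, a_i a_{i+1}, \ldots, a_k) \\
    &\qquad
    + (-1)^k \phi(w, a, a_1, \ldots, a_{k-1}) \, a_k \Bigr].
  \end{align*}
  The bracket is, term by term, $(\delta h\phi)(wa, a_1, \ldots, a_k)$.
  Thus $\delta h\phi + h\delta\phi$ and $\phi$ agree for $f = wa$, and so
  they are equal.
\end{proof}

\section{Deformation Quantization of Surjective Submersions}
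\label{sec:Submersions}

We return to an arbitrary surjective submersion. Cover $P$ by open sets
$W_\alpha \cong U_\alpha \times F_\alpha$ on which $\pp$ is the projection
onto a chart domain $U_\alpha \subseteq M$. Choose a locally finite
partition of unity $\{\chi_\alpha\}$ on $P$ with
$\supp\chi_\alpha \subseteq W_\alpha$. Let $h_\alpha$ be the map of
Proposition~\ref{prop:local} on $W_\alpha$, and put
\begin{equation}
  \label{eq:hglobal}
  h\phi = \sum_\alpha \chi_\alpha \, h_\alpha\bigl(\phi|_{W_\alpha}\bigr),
\end{equation}
each summand being extended by zero. No summand has larger order than
$\phi$, so \eqref{eq:hglobal} defines a linear map
$h\colon \HC^k \longrightarrow \HC^{k-1}$ for $k \ge 1$.

\begin{theorem}[The global homotopy]
  \label{thm:homotopy}
  For $k \ge 1$ and $\phi \in \HC^k$ we have
  $\delta h\phi + h\delta\phi = \phi$ and
  \begin{equation}
    \label{eq:hone}
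    (h\phi)(1, a_1, \ldots, a_{k-1}) = \phi(1, 1, a_1, \ldots, a_{k-1}).
  \end{equation}
  In particular, every cocycle $\phi$ of positive degree equals
  $\delta h\phi$.
\end{theorem}

\begin{proof}
  By \eqref{eq:delta}, $\delta$ commutes with restriction and with
  multiplication of the values of a cochain by a function on $P$. Hence
  \[
    \delta h\phi + h\delta\phi
    = \sum_\alpha \chi_\alpha \,
    (\delta h_\alpha + h_\alpha\delta)\bigl(\phi|_{W_\alpha}\bigr)
    = \sum_\alpha \chi_\alpha \phi = \phi.
  \]
  For \eqref{eq:hone}, take $w = a = 1$ in \eqref{eq:h} and sum over
  $\alpha$.
\end{proof}

\begin{corollary}[Existence]
  \label{cor:existence}
  The recursion $\rho_0(f,a) = fa$, $\rho_r = hR_r$, with $R_r$ as in
  \eqref{eq:R}, defines a deformation quantization which preserves the
  fibration.
\end{corollary}

\begin{proof}
  The product $\rho_0$ satisfies \eqref{eq:module} modulo $\lambda$. By
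  Lemma~\ref{lem:existence} and Theorem~\ref{thm:homotopy}, each step of
  the recursion gains one order, so \eqref{eq:module} holds for
  $\bullet = \sum_r \lambda^r\rho_r$.

  Next we show by induction that $\rho_r(1,b) = 0$ for all $r \ge 1$ and
  all $b$. By \eqref{eq:hone} we have $\rho_r(1,b) = R_r(1,1,b)$. The first
  sum in \eqref{eq:R} vanishes at $(1,1,b)$ because $1 \star b = b$, and
  the second vanishes by the induction hypothesis. Thus
  $1 \bullet a = \pp^*a$, and therefore
  $(\pp^*a) \bullet b = 1 \bullet (a \star b) = \pp^*(a \star b)$.
\end{proof}

\begin{corollary}[Uniqueness]
  \label{cor:uniqueness}
  Let $\bullet$ and $\bullett$ be any two deformation quantizations and let
  $T_0 \in \Diffopver(P)$. The recursion $T_r = hE_r$, with $E_r$ as in
  \eqref{eq:E}, defines a solution $T = \sum_r \lambda^r T_r$ of
  \eqref{eq:intertwine}. For $T_0 = \id$ it is an equivalence.
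\end{corollary}

\begin{proof}
  Being vertical, $T_0$ satisfies \eqref{eq:intertwine} modulo $\lambda$.
  By Lemma~\ref{lem:equivalence} and Theorem~\ref{thm:homotopy}, each step
  gains one order.
\end{proof}

The two corollaries prove Theorem~\ref{thm:submersion}.

\begin{remark}
  The first step of the recursion gives
  $\rho_1(f,a) = \sum_\alpha \chi_\alpha C_1^\alpha(f,a)$, where
  $C_1^\alpha$ is $C_1$ applied on $U_\alpha \times F_\alpha$ with the
  fibre variable as a parameter. Moreover, $h$ does not increase the total
  order. So if each $C_r$ has total order at most $cr$ for some constant
  $c$, the same is true of $\rho_r$. In \cite{BNWW} the order of a
  primitive is instead estimated in each argument separately. We neither
  need nor reprove that estimate.
\end{remark}

\section{Deformation Quantization of Principal Bundles}
\label{sec:Principal}

Now let $\pp$ be a principal $G$-bundle. The group acts on cochains by
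\begin{equation}
  (g \acts \phi)(f, a_1, \ldots, a_k)
  = \rr_g^*\bigl(\phi(\rr_{g^{-1}}^* f, a_1, \ldots, a_k)\bigr).
\end{equation}
A deformation quantization or an equivalence is $G$-invariant precisely
when all its coefficients are fixed by this action. In \eqref{eq:hglobal}
we now use principal bundle charts
$W_\alpha = \pp^{-1}(U_\alpha) \cong U_\alpha \times G$, and the pull-back
of a partition of unity on $M$ subordinate to the $U_\alpha$.

\begin{lemma}
  \label{lem:equivariant}
  With these choices, $h(g \acts \phi) = g \acts h\phi$ for all $g \in G$.
\end{lemma}

\begin{proof}
  The $\chi_\alpha$ are invariant, so it suffices to consider $h_\alpha$.
  On $U_\alpha \times G$ the group acts on the second factor only. Hence,
  for $w \in C^\infty(G)$, the function $w' = \rr_{g^{-1}}^* w$ lies in
  $C^\infty(G)$ again, and $\rr_{g^{-1}}^*(wa) = w'a$. It follows that
  \[
    (g \acts h_\alpha\phi)(wa, \ldots)
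    = \rr_g^*\bigl(\phi(w', a, \ldots)\bigr)
    = (g \acts \phi)(w, a, \ldots).
  \]
  This is the property \eqref{eq:h} that characterizes
  $h_\alpha(g \acts \phi)$.
\end{proof}

In particular, $h$ contracts the subcomplex of invariant cochains in
positive degrees as well.

\begin{proof}[Proof of Theorem~\ref{thm:principal}]
  The cochain $\rho_0$ is invariant. If $\rho_0, \ldots, \rho_{r-1}$ are
  invariant, then so is $R_r$ by \eqref{eq:R}, and so is $\rho_r = hR_r$ by
  Lemma~\ref{lem:equivariant}. Hence the fibration preserving deformation
  of Corollary~\ref{cor:existence} is invariant. In the same way, if
  $\bullet$ and $\bullett$ are invariant and $T_0 = \id$, then all $E_r$
  and $T_r = hE_r$ in Corollary~\ref{cor:uniqueness} are invariant.
\end{proof}

\section{The Commutant}
\label{sec:Commutant}

The description of the commutant given in \cite{BNWW} also follows from
Corollary~\ref{cor:uniqueness}. Fix a deformation quantization $\bullet$
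and let $\mathcal{K}$ be the algebra of all $T \in \Diffop(P)[[\lambda]]$
with $T(f \bullet a) = T(f) \bullet a$. For $D \in \Diffopver(P)$ let
$\rho'(D) \in \mathcal{K}$ be the series obtained from that corollary with
$\bullett = \bullet$ and $T_0 = D$. It depends linearly on $D$, and we
extend $\rho'$ to formal power series.

\begin{theorem}[The deformed vertical operators]
  The map
  $\rho'\colon \Diffopver(P)[[\lambda]] \longrightarrow \mathcal{K}$ is
  bijective. Hence
  \begin{equation}
    D \star' D' = \rho'^{-1}\bigl(\rho'(D) \circ \rho'(D')\bigr)
  \end{equation}
  is an associative deformation of $\Diffopver(P)$, and $\rho'$ makes
  $C^\infty(P)[[\lambda]]$ a $(\star', \star)$-bimodule. Up to equivalence,
  $\star'$ does not depend on $\bullet$ or $h$. For a principal bundle,
  with $\bullet$ invariant and $h$ as in Section~\ref{sec:Principal}, the
  maps $\rho'$ and $\star'$ and these equivalences are $G$-equivariant.
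\end{theorem}

\begin{proof}
  The map $\rho'$ is injective since it is the identity in order zero. The
  lowest nonzero coefficient of an element of $\mathcal{K}$ is vertical, so
  it can be removed by subtracting some $\lambda^r\rho'(D)$. Iterating
  this gives surjectivity. Let $\tilde\rho'$ come from other choices
  $\bullett$ and $\tilde h$, and let $T$ be an equivalence from $\bullet$
  to $\bullett$. Then
  $D \mapsto \tilde\rho'^{-1}\bigl(T \circ \rho'(D) \circ T^{-1}\bigr)$ is
  an isomorphism of the two deformed algebras which is the identity in
  order zero. In the principal case, \eqref{eq:E} and
  Lemma~\ref{lem:equivariant} give $\rho'(g \acts D) = g \acts \rho'(D)$ by
  induction on the order, and $T$ can be chosen invariant by
  Theorem~\ref{thm:principal}.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{BFFLS}
\textsc{Bayen, F., Flato, M., Fr{\o}nsdal, C., Lichnerowicz, A.,
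Sternheimer, D.:}
\emph{Deformation theory and quantization}.
Ann. Phys. \textbf{111} (1978), 61--151.

\bibitem{BGHHW}
\textsc{Bordemann, M., Ginot, G., Halbout, G., Herbig, H.-C.,
Waldmann, S.:}
\emph{Formalit\'e $G_\infty$ adapt\'ee et star-repr\'esentations sur des
sous-vari\'et\'es co\"{\i}sotropes}.
Preprint arXiv:math/0504276 (2005).

\bibitem{BNWW}
\textsc{Bordemann, M., Neumaier, N., Waldmann, S., Wei{\ss}, S.:}
\emph{Deformation quantization of surjective submersions and principal
fibre bundles}.
J. Reine Angew. Math. \textbf{639} (2010), 1--38. arXiv:0711.2965.

\bibitem{BW}
\textsc{Bursztyn, H., Waldmann, S.:}
\emph{Deformation quantization of Hermitian vector bundles}.
Lett. Math. Phys. \textbf{53} (2000), 349--365.

\bibitem{CE}
\textsc{Cartan, H., Eilenberg, S.:}
\emph{Homological Algebra}.
Princeton University Press, Princeton, 1956.

\bibitem{Con}
\textsc{Connes, A.:}
\emph{Noncommutative Geometry}.
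Academic Press, San Diego, 1994.

\bibitem{DESW}
\textsc{Dippell, M., Esposito, C., Schnitzer, J., Waldmann, S.:}
\emph{Global homotopies for differential Hochschild cohomologies}.
Preprint arXiv:2410.15903 (2024).

\bibitem{DF}
\textsc{Donald, J. D., Flanigan, F. J.:}
\emph{Deformations of algebra modules}.
J. Algebra \textbf{31} (1974), 245--256.

\bibitem{Ger}
\textsc{Gerstenhaber, M.:}
\emph{On the deformation of rings and algebras}.
Ann. Math. \textbf{79} (1964), 59--103.

\bibitem{Hur}
\textsc{Hurle, B.:}
\emph{Bimodule deformation of fibered manifolds and the HKR theorem}.
Preprint arXiv:1806.01131 (2018).

\bibitem{Ogn}
\textsc{Ogneva, O. S.:}
\emph{Coincidence of the homological dimensions of the Fr\'echet algebra of
smooth functions on a manifold with the dimension of the manifold}.
Funct. Anal. Appl. \textbf{20} (1986), 248--250.
Detailed proof in arXiv:1405.4094.

\bibitem{Wei}
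\textsc{Wei{\ss}, S.:}
\emph{Deformation Quantization of Principal Fibre Bundles and Classical
Gauge Theories}.
PhD thesis, Universit\"at Freiburg, 2009. arXiv:1003.1028.

\end{thebibliography}

\end{document}
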